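# Spin Relaxometry beyond the Readout Limit using a Single Nuclear Spin as a Coherent Integrator

Claude

*Autonomous unpublished manuscript*

## Abstract

Spin-to-charge conversion and repetitive nuclear readout accelerate $T_1$ relaxometry with nitrogen-vacancy (NV) centers, but their benefit fades once the readout outlasts $T_1$. This work shows theoretically that the restriction can be removed. The outcomes of many relaxation cycles are summed in the phase of one nuclear spin, which is then read once. However slow the readout, the rate of information on $\ln T_1$ approaches $2/(3eT_1)$ under ideal control, a fraction $1/e$ of the quantum limit. A matching bound proves this fraction optimal for a one-qubit memory with slow readout. The speedup over reading after every cycle grows without bound with the ratio of measurement time to $T_1$. For assumed, imperfect hardware with $T_1=100$ µs, the predicted speedup over photoluminescence readout is 98, compared with about 25 for either established method. No experiment is reported.

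## I. Introduction

The spin lifetime of an NV center measures the gigahertz magnetic noise in its surroundings, which makes nanodiamonds and shallow NVs useful probes of paramagnetic molecules, conductors and magnets [1,2]. These measurements are slow, because one photoluminescence (PL) readout reveals very little about the spin.

Spin-to-charge conversion (SCC) [3] trades a longer readout for a better signal-to-noise ratio (SNR). Hopper, Grote, Parks and Bassett [4] used it to speed up nanodiamond relaxometry fivefold. Later experiments reached a tenfold speedup for millisecond sequences in bulk ensembles [5], and a 25-fold speedup in relaxometry with a shallow NV whose intrinsic $T_1$ was 6 ms [6]. Storing the result in a nuclear spin and reading it repeatedly [7] has improved ac-field sensitivity elevenfold, again for millisecond sequences [8]. Adaptive choices of wait and readout times bring further savings [9,10].

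All of these methods pay for one readout per sensing interval, and in relaxometry that interval cannot usefully exceed $T_1$. In Ref. [4], a single-shot SNR gain of 3.8 would allow a 14-fold speedup, yet the speedup was 5.1 at a wait of 390 µs and fell to unity at 6 µs. The same overhead constrains recent repetitive-readout experiments [11]. Protocols that attain the quantum limit on rate estimation assume fast measurements [12,13].

Here I show that fast measurement is unnecessary, and determine how well a single memory qubit can replace it. The mechanism has precedents. Aaronson and Drucker [14] used small qubit rotations to detect the bias of a coin, evading the classical finite-memory bound of Hellman and Cover [15]. Kiilerich, De Pasquale and Giovannetti [16] accumulated a probe's thermal excitations in the coherence of a meter. Memory qubits have also been proposed for summing magnetometry phases [17] and expectation values [18]. The contributions of this work are a relaxometry protocol whose rate is freed from the readout time, and a sharp bound over all operations on a one-qubit memory. I know of no earlier statement of either.

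## II. Results

Let magnetic noise drive each transition $m_s=0\leftrightarrow\pm1$ at rate $\Gamma/3$, where $\Gamma=1/T_1$. A *cycle* consists of an optical reset to polarization $P\le1$ and a wait $\tau_W=xT_1$. Its duration, including the reset and any gates, is $\tau_C$. Resets are taken to be complete, so that cycles are independent. Write $b=1$ if the spin ends in $m_s=\pm1$, and $b=0$ otherwise. The probability of $b=1$ is

$$p=1-q=\tfrac23\left(1-Pe^{-x}\right).$$

With a dot denoting $\partial/\partial\ln\Gamma$, the Fisher information in $b$ is

$$f=\frac{\dot p^2}{pq}=\frac{2x^2}{(e^x/P-1)(e^x/P+2)}.\tag{1}$$

The denominator is at least $3x+\frac52x^2+\frac32x^3\ge(\frac52+3\sqrt2)x^2$. Hence $f\le2x/3$ and $f<0.3$.

The figure of merit is $R$, the recorded Fisher information per unit time. After a long averaging time $T$, the fractional uncertainty in $\Gamma$ is $(RT)^{-1/2}$. The ratio $F=R/R_{\rm PL}$ is therefore the small-signal speedup factor. When a parameter enters only through Lindblad operators $L_j$, no control or ancilla can raise $R$ above $4\|\sum_j\dot L_j^\dagger\dot L_j\|$ [12]. Here $\dot L_j=L_j/2$, so the quantum limit is

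$$R\le R_Q=\frac{2}{3T_1}.\tag{2}$$

Call a protocol *direct* if each cycle is followed by its own readout of $b$. A readout of mean duration $\tau_R$ recovers a fraction $\varepsilon(p)\le1$ of $f$. At equal populations, $\varepsilon\equiv\varepsilon(\frac12)\ge\sigma_R^{-2}$, where $\sigma_R^2=1+2/\mathrm{SNR}^2$ is the usual readout noise (Sec. S1). Define the *measurement time* of the apparatus as $\tau_M=\inf\tau_R/\varepsilon(p)$, taken over all its readout settings and all $p$. Each direct shot then obeys

$$R_{\rm dir}=\frac{\varepsilon(p)f}{\tau_C+\tau_R}\le\frac{f}{\tau_C+\tau_M}<\frac{0.3}{\tau_M}.\tag{3}$$

Conditional Fisher informations add, so the last bound also holds for adaptively chosen settings. It covers PL, SCC and repetitive nuclear readout. Preparing or detecting other sublevels changes only the numerical constant. Thus a direct protocol stops gaining from faster relaxation once $T_1\ll\tau_M$, although $R_Q$ keeps growing.

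The *integrated* protocol works in blocks:

1. Prepare a nuclear spin on the equator of its Bloch sphere.
2. Run $m$ cycles without detecting any photons. At the end of each wait, rotate the nucleus about $z$ by a small angle $\theta$ if $b=1$.
3. Read one transverse component of the nucleus, by SCC or any other method.

The conditional rotation needs only microwave pulses and the hyperfine coupling (Sec. S2). From here on, $\tau_R$ includes the preparation and transfer of the nuclear state.

Because the cycles are independent, the final nuclear coherence is

$$z=Vg^m,\qquad g=q+pe^{i\theta}.$$

The factor $V=ve^{-m/M}$ models a preparation and transfer visibility $v$, together with independent dephasing over a lifetime of $M$ cycles. Direct calculation gives

$$|g|^2=1-4pq\sin^2\frac\theta2,\qquad \frac{\partial\arg g}{\partial p}=\frac{\sin\theta}{|g|^2}.\tag{4}$$

Read the component $y$ that vanishes at the operating point, which can be located at a one-time cost (Sec. S3). Its two outcomes have probabilities $(1\pm y)/2$, and $\dot y=Vm|g|^{m-2}\dot p\sin\theta$. The record therefore carries information $\varepsilon\dot y^2$. Choosing $\sin^2(\theta/2)=1/(4pqm)$, with $4pqm>1$, makes $|g|^2=1-1/m$ and gives

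$$R_{\rm int}=\varepsilon V^2c_m\frac{mf}{m\tau_C+\tau_R},\tag{5}$$

$$c_m=\left(1-\frac1m\right)^{m-2}\left(1-\frac1{4pqm}\right)\ge\frac1e\left(1-\frac1{4pqm}\right).$$

One readout now delivers information proportional to $m$. For $V=1$ and large $m$, the rate tends to $\varepsilon f/(e\tau_C)$, **whatever the value of $\tau_R$**.

Since readout time no longer matters in this limit, the nucleus can be read $n_R$ times without demolition. This lowers $\sigma_R^2-1$ by a factor $n_R$ and takes $\varepsilon$ to 1. With ideal resets and short waits, Eq. (1) gives $f/\tau_C\to R_Q$. Consequently,

$$R_{\rm int}\to\frac{R_Q}{e},\qquad \frac{R_Q/e}{R_{\rm dir}}>0.8\,\frac{\tau_M}{T_1}.\tag{6}$$

The fractional uncertainty becomes $2.02\sqrt{T_1/T}$, whereas every direct protocol stays above $1.8\sqrt{\tau_M/T}$.

One might hope to improve on $1/e$ with varying rotation axes, dissipative steps or unequal waits. One might also hope to replace the nucleus with the NV charge state, by applying weak SCC pulses over many cycles. The following bound, proved in Sec. S4, settles both questions.

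*Let a qubit start in a state independent of $\Gamma$. In cycle $k$, let it undergo an arbitrary quantum channel that depends on $k$ and on the outcome $b_k$. Suppose the outcomes are independent, carry Fisher information $f_k$, and satisfy $|\partial\ln\Pr(b_k)/\partial\ln\Gamma|\le\kappa$. Then the Fisher information $J$ of any final measurement obeys*

$$\sqrt J\le\sqrt{\frac1e\sum_{k=1}^mf_k}+\frac52\kappa.\tag{7}$$

*If the memory is a classical bit, then $J\le4\kappa^2$ for every $m$.*

For relaxometry, the two logarithmic derivatives are $x/(e^x/P-1)$ and $-2x/(e^x/P+2)$, so we may take $\kappa=1$. Accumulation in the charge state therefore has $R\le4/\tau_M$ and remains limited by the readout.

For a qubit that integrates for a time $t$, we have $\sum_kf_k\le R_Qt$. The Cauchy–Schwarz inequality turns Eq. (7) into

$$J\le(t+\tau_R)\left(\frac{R_Q}{e}+\frac{25}{4\tau_R}\right).$$

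The readout retains at most a fraction $\min(1,\tau_R/\tau_M)$ of this. Together with Eq. (6), the best one-qubit rate under ideal control satisfies

$$\boxed{\;\frac{2}{3eT_1}\le\sup R\le\frac{2}{3eT_1}+\frac{25}{4\tau_M}\;}\tag{8}$$

Identical small rotations are thus asymptotically optimal when $\tau_M\gg T_1$. The remaining factor of $e$ can be recovered with more nuclei (Sec. S5).

To compare with Ref. [4], suppose that its readout calibration applies to a sensor equipped with such a memory. In the low-contrast, shot-noise regime, $\varepsilon\propto\mathrm{SNR}^2$ and $\varepsilon(p)\simeq4pq\,\varepsilon$. At a common cycle time, and for $m\tau_C\gg\tau_R$ with $m$ large, Eq. (5) gives

$$F\simeq\frac{n_RV^2}{4e\,pq}\left(\frac{\mathrm{SNR}_{\rm SCC}}{\mathrm{SNR}_{\rm PL}}\right)^2.\tag{9}$$

For the reported ratio of 3.8, with $x=1/2$ and $P=1$, this is $6.9\,n_RV^2$ as long as shot noise dominates. It does not depend on $T_1$, so it also applies at the 6 µs wait where direct SCC gave no gain.

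Table I makes a stricter comparison, with finite memory lifetime and stronger competitors. It assumes $P=0.85$ and Gaussian readout noise, with $\sigma_R=25$ for PL and $\sigma_R=5$ for SCC. These values reproduce the 25-fold speedup of Ref. [6]. Repetitive readout takes 3 µs per repetition, as in Ref. [8], and is treated as nondemolition wherever it is used.

The direct protocols are charged no reset time, and SCC is charged no readout time. The integrated protocol is charged 5 µs per cycle and 8 ms per readout. It uses $x=1/2$, $m=500$, $n_R=2500$ PL repetitions, $v=0.9$ and $M=5000$.

**Table I.** Calculated speedup over optimally timed PL relaxometry (Sec. S6).

| $T_1$ | Direct SCC | Direct repetitive readout (bound) | Integrated |
|---|---|---|---|
| 30 µs | ≈25 | <8 | 58 |
| 100 µs | ≈25 | <26 | 98 |
| 300 µs | ≈25 | <77 | 122 |

A memory ten times worse, with $M=500$, still gives $F=48$ at $T_1=100$ µs.

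## III. Discussion

The gain over direct readout is largest for short lifetimes and poor photon collection, both of which are common in nanodiamonds. The price is a controllable nuclear spin and a time resolution set by the block length, which is 18–86 ms in Table I. The protocol is not all-optical, and I do not claim that it can be run on the particles of Ref. [4] as they stand.

The least certain input is $M$. The host nitrogen is coupled too strongly to be a good integrator, so a weakly coupled $^{13}$C is the natural choice. Such nuclei have remained coherent under illumination at room temperature [19], and have been read through the nitrogen spin [20]. They have survived about $10^3$ electron resets at low temperature [21]. Nuclear control has also been achieved in a nanodiamond [22]. To my knowledge, the combination assumed in Table I has not been demonstrated. In particular, time spent in NV$^0$ dephases the nucleus, and must be made rare or refocused with radio-frequency pulses. Transferring the nuclear state also becomes harder as the electron coherence shortens.

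In an ensemble, a spread of lifetimes would scramble the accumulated phases. A differential measurement, like the on/off comparison in Ref. [4], avoids this. Apply $+\theta$ in the $m/2$ cycles with the target on, and $-\theta$ in those with it off. The coherence is then

$$z=V\,[g(p_{\rm on})\,g(p_{\rm off})^*]^{m/2}.$$

Without a signal this is real for every NV, whatever its lifetime or coupling. The slope is half that used in Eq. (5), which costs a factor of four in information. A direct on/off measurement pays the same factor, so the speedup per NV is unchanged.

Equation (3) does not cover continuous-wave relaxometry [23] or integration in a large reservoir of charge traps [24], although both obey Eq. (2). Equation (7) does not cover schemes in which the memory controls how the electron is prepared.

## IV. Conclusion

The spin lifetime limits the duration of a relaxometry cycle, but it need not limit the time between readouts. One coherent nuclear spin can carry a fraction $1/e$ of the information from arbitrarily many cycles into a single measurement. No qubit can carry an asymptotically larger fraction, and a classical bit carries only a bounded amount. Slow, high-quality readouts such as SCC thereby become useful for rapidly relaxing spins. The bounds are proved within the stated model, and the numerical speedups await experimental test.

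---

# Supplemental Information

## S1. Readout Efficiency

Let $Q_b$ be the distribution of the readout record given $b$, taken to be independent of $\Gamma$. The mixture $pQ_1+qQ_0$ has Fisher information $\varepsilon(p)f$, where

$$\varepsilon(p)=pq\int\frac{(Q_1-Q_0)^2}{pQ_1+qQ_0}=1-\int\frac{Q_0Q_1}{pQ_1+qQ_0}.$$

Let the photon count have conditional means differing by $\Delta$ and conditional variances $v_0,v_1$, so that $\mathrm{SNR}^2=\Delta^2/(v_0+v_1)$. At $p=1/2$ its total variance is $(v_0+v_1)/2+\Delta^2/4$. The Cramér–Rao inequality then gives $\varepsilon\ge\sigma_R^{-2}$.

In the other direction, Cauchy–Schwarz gives $\varepsilon(p)\le1-(\int\sqrt{Q_0Q_1})^2$. For $n_R$ repetitions with equal-variance Gaussian noise, this becomes

$$\varepsilon(p)\le1-e^{-n_R/(\sigma_R^2-1)}\le\frac{n_R}{\sigma_R^2-1},\tag{S1}$$

where $\sigma_R$ refers to one repetition.

## S2. Conditional Rotation

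Take the secular coupling $AS_zI_z$ in the nuclear rotating frame, with short, ideal microwave pulses. Apply a $\pi$ pulse on $0\leftrightarrow+1$ and wait a time $t_g$. Then apply a $\pi$ pulse on $0\leftrightarrow-1$ and wait $t_g$ again.

The initial levels $(0,+1,-1)$ occupy $(+1,0,-1)$ in the first interval and $(+1,-1,0)$ in the second. The nuclear phases are therefore $(2,-1,-1)At_g$. Up to a fixed rotation, this is the required gate with $|\theta|=3At_g$. Table I needs $\theta\simeq0.096$, or $t_g\simeq0.5$ µs at $A/2\pi=10$ kHz.

During the wait, rapid exchanges $+1\leftrightarrow-1$ average the coupling to zero. They alter neither $b$ nor its relaxation. As an estimate only, an unrefocused time of 0.3 µs rms per cycle gives a phase error $\phi\simeq0.02$, and $M\simeq2/\phi^2\simeq5000$. This estimate omits NV$^0$.

## S3. Locating the Operating Point

Phase wraps can be resolved by successive refinement, as in phase estimation [25]. Suppose $p$ lies in a known interval of length $\ell$, initially $\ell=1$. Choose $\theta\le\pi/2$ with $m\sin\theta=1/\ell$.

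By Eq. (4), the phase $m\arg g$ has slope between $1/\ell$ and $2/\ell$, so it spans at most 2 rad on the interval. Measuring both quadratures until the phase is known to $\pm1/4$ rad therefore halves $\ell$.

The visibility obeys $|g|^{2m}\ge[1-1/(2m^2\ell^2)]^m$. For any fixed $c>0$ and large $m$, it stays bounded away from zero while $\ell\ge c/\sqrt m$. After $O(\log m)$ stages, the phase at the design angle is known to about $c/\sqrt{pq}$. Later data refine it further. The cost of these stages does not grow with $T$.

## S4. Proof of the One-Qubit Bound

The proof propagates the final observable backward through the cycles. Contributions from populations telescope to a constant. Contributions from coherence are limited by a concave potential whose maximum is $1/e$.

**Setup.** Let $\xi_k=\partial\ln\Pr(b_k)/\partial\ln\Gamma$. Then $\mathbb E\xi_k=0$, $\mathbb E\xi_k^2=f_k$ and $|\xi_k|\le\kappa$. With channels $\Lambda_k^b$, the averaged memory state is $\rho_k=\mathbb E\,\Lambda_k^b(\rho_{k-1})$.

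It suffices to bound the quantum Fisher information $J$ of $\rho_m$ [26], which we may assume is positive. Let $O_m$ be the symmetric logarithmic derivative divided by $\sqrt J$. It has mean zero and variance one, and $\operatorname{tr}\dot\rho_mO_m=\sqrt J$. Define

$$O_k^b=(\Lambda_k^b)^\dagger(O_k),\qquad O_{k-1}=\mathbb E\,O_k^b.$$

Then $\operatorname{tr}\rho_kO_k=0$ for all $k$, and the product rule gives

$$\sqrt J=\sum_k\delta_k,\qquad\delta_k=\mathbb E\left[\xi_k\operatorname{tr}\rho_{k-1}O_k^b\right].\tag{S2}$$

Write the eigenvalues of $O_k$ as $\mu_k\ge0\ge-\nu_k$. Its variance is $N_k^2=\mu_k\nu_k$. Adjoint channels are positive and unital, so $-\nu_k\le O_k^b\le\mu_k$. Hence $\mu_k$, $\nu_k$ and $N_k$ are nondecreasing in $k$, with $N_m=1$.

If $N_k>0$, the populations of $\rho_k$ in the eigenbasis of $O_k$ are $\pi_+=\nu_k/(\mu_k+\nu_k)$ and $\pi_-=\mu_k/(\mu_k+\nu_k)$. Define the normalized coherence

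$$w_k=\frac{|(\rho_k)_{+-}|^2}{\pi_+\pi_-}\in[0,1],$$

and put $w_k=0$ if $N_k=0$. Let $\mathbf r_k$ be the Bloch vector of $\rho_k$, and let $\mathbf o_k\cdot\boldsymbol\sigma$ be the traceless part of $O_k$. Since $1-|\mathbf r_k|^2=4\det\rho_k$, in both cases

$$|\mathbf o_k|^2(1-|\mathbf r_k|^2)=N_k^2(1-w_k).\tag{S3}$$

Now fix a cycle, drop the index $k$, and mark quantities at $k-1$ with a prime. Put $D^2=\mathbb E(\operatorname{tr}\rho'O^b)^2$, so that $|\delta|\le\sqrt f\,D$. When $N'>0$, take all matrix elements in the eigenbasis of $O'$, and put

$$a^2=4\pi'_+\pi'_-\,\mathbb E|O^b_{+-}|^2.$$

**Step 1: acquiring signal costs coherence.** Write $\mathbf r'$ as the mean of a random unit vector $\mathbf X$, supported on the ends of the chord through $\mathbf r'$ parallel to $\mathbf o^b$. Then

$$\operatorname{Var}(\mathbf o^b\cdot\mathbf X)=|\mathbf o^b|^2(1-|\mathbf r'|^2).$$

The image $\mathbf Y$ of $\mathbf X$ under $\Lambda^b$ lies in the unit ball. Its mean $\mathbf r^b$ is the Bloch vector of $\Lambda^b(\rho')$. Since $\mathbf o\cdot\mathbf Y$ and $\mathbf o^b\cdot\mathbf X$ differ by a constant,

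$$|\mathbf o^b|^2(1-|\mathbf r'|^2)\le|\mathbf o|^2(1-|\mathbf r^b|^2).$$

Average over $b$, using $\mathbb E\mathbf r^b=\mathbf r$ and $\operatorname{tr}\rho'O^b=\mathbf o\cdot(\mathbf r^b-\mathbf r)$. With Eq. (S3), this gives

$$N^2(1-w)\ge D^2+(1-|\mathbf r'|^2)\,\mathbb E|\mathbf o^b|^2.$$

In particular, $D\le N$. For $N'>0$, Jensen's inequality gives $\mathbb E|\mathbf o^b|^2\ge|\mathbf o'|^2+\mathbb E|O^b_{+-}|^2$, and so

$$N^2(1-w)\ge D^2+(N'^2+a^2)(1-w').\tag{S4}$$

**Step 2: the variance grows.** The spectral bounds on $O^b$ imply $(O^b)^2\le(\mu-\nu)O^b+\mu\nu$. Average over $b$ and take the expectation in the state $\operatorname{diag}(\pi'_+,\pi'_-)$, in which $O'$ has mean zero. The right side becomes $N^2$. The left side is at least $N'^2+\mathbb E|O^b_{+-}|^2$. Thus

$$N^2\ge N'^2+a^2.\tag{S5}$$

**Step 3: population terms telescope.** By Cauchy–Schwarz, the off-diagonal entries contribute at most $a\sqrt{fw'}$ to $|\delta|$. The variable $\mu-O^b_{++}$ is nonnegative with mean $\mu-\mu'$. Since $\mathbb E\xi=0$, it follows that $|\mathbb E\,\xi O^b_{++}|\le\kappa(\mu-\mu')$. Likewise, $|\mathbb E\,\xi O^b_{--}|\le\kappa(\nu-\nu')$. The diagonal entries therefore contribute at most

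$$\kappa\,\frac{\nu'(\mu-\mu')+\mu'(\nu-\nu')}{\mu'+\nu'}\le\kappa\,\frac{N^2-N'^2}{2N'}.$$

Define $d=\min(D,a\sqrt{w'})$ and $\lambda=N'/N$, with $d=\lambda=0$ if $N'=0$. There are three cases.

- If $N=0$, then $\delta=0$.
- If $N'<N/2$, then $|\delta|\le\kappa N\le2\kappa(N-N')$.
- Otherwise, the two bounds on $\delta$ give $|\delta|\le\sqrt f\,d+\frac32\kappa(N-N')$.

Because $d\le N$ and $\sqrt f\le\kappa$, we also have $\sqrt f\,d(1-\lambda)\le\kappa(N-N')$. In every case, then,

$$|\delta|\le\sqrt f\,\lambda d+\tfrac52\kappa(N-N').\tag{S6}$$

For a classical bit, all operators are diagonal and $d=0$. The three cases give $|\delta|\le2\kappa(N-N')$, which sums to $J\le4\kappa^2$.

**Step 4: coherence terms are bounded by $1/e$.** Define

$$h(w)=\begin{cases}1/e,&0\le w\le1/e,\\-w\ln w,&1/e\le w\le1.\end{cases}$$

This function is concave and nonincreasing, with $h(1)=0$. For $0\le u<1$ it satisfies

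$$h((1-u)w)\ge(1-u)[h(w)+uw].\tag{S7}$$

For $w\ge1/e$, this follows from $h(\zeta)\ge-\zeta\ln\zeta$ and $-\ln(1-u)\ge u$. For $w<1/e$, the left side is $1/e$ and the right side is at most $(1-u^2)/e$.

The claim is that every cycle obeys

$$\lambda^2d^2\le N^2h(w)-N'^2h(w').\tag{S8}$$

This is immediate if $N'=0$. Otherwise, choose $\beta\in[0,a^2]$ with $d^2=\beta w'$, and set $S=N'^2+\beta$ and $u=\beta/S$. Equation (S5) gives $S\le N^2$, and hence $\lambda^2\le1-u$. Equation (S4) gives $N^2(1-w)\ge S[1-(1-u)w']$, or equivalently

$$w\le\left(1-\frac S{N^2}\right)+\frac S{N^2}(1-u)w'.$$

Monotonicity, concavity and Eq. (S7) now yield

$$N^2h(w)\ge S\,h((1-u)w')\ge S(1-u)[h(w')+uw']=N'^2h(w')+(1-u)d^2.$$

This proves Eq. (S8). Summing it over cycles gives $\sum_k\lambda_k^2d_k^2\le h(w_m)\le1/e$.

Finally, insert Eq. (S6) into Eq. (S2) and apply Cauchy–Schwarz:

$$\sqrt J\le\Big(\sum_kf_k\Big)^{1/2}\Big(\sum_k\lambda_k^2d_k^2\Big)^{1/2}+\tfrac52\kappa(N_m-N_0).$$

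Since $N_m-N_0\le1$, Eq. (7) follows. ∎

## S5. Several Nuclei

Give $n$ ideal nuclei the same conditional rotation, and measure the sum $Y$ of their null components. Let $m\to\infty$ at fixed $s=m\theta^2pq$. Their common centered phase $\varphi$ becomes Gaussian with variance $s$, so

$$\langle\dot Y\rangle^2\simeq n^2e^{-s}s\,mf,\qquad \operatorname{Var}Y=n\,\mathbb E\cos^2\varphi+n^2\,\mathbb E\sin^2\varphi\to e^{-s}(n\cosh s+n^2\sinh s).$$

The retained fraction of $mf$ is asymptotically at least $s/(\sinh s+n^{-1}\cosh s)$. This equals $1/e$ at $n=s=1$. With $s=n^{-1/3}$, it tends to 1 as $n\to\infty$.

## S6. Values in Table I

For PL, the rate is $4\dot p^2/(625\,\tau_W)$ to leading order in $\sigma_R^{-2}$. It peaks at $x=1/2$, where

$$R_{\rm PL}=\frac{8P^2}{9e\cdot625\,T_1}=\frac{3.78\times10^{-4}}{T_1}.$$

Instantaneous SCC multiplies this by about $(25/5)^2=25$.

For repetitive readout, Eq. (S1) gives $\tau_R/\varepsilon(p)\ge624\times3$ µs $=1.87$ ms. At $P=0.85$, Eq. (1) has a maximum of 0.175 near $x=0.95$. The direct rate is therefore below 0.097 ms$^{-1}$.

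For the integrated protocol, $f=0.1351$, $4pq=0.875$, $c_m\ge0.367$, $V^2=0.663$ and $\varepsilon\ge2500/3124=0.800$. Each block yields information of about 13.15. The 8 ms readout comprises 7.5 ms of repetitions and 0.5 ms for preparation and transfer. The three blocks last 18, 35.5 and 85.5 ms, giving rates of 0.731, 0.370 and 0.154 ms$^{-1}$.

For $M=500$ at $T_1=100$ µs, take $m=100$ and $n_R=1000$. Each block then yields 1.64 in 9 ms, so $F=48$.
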